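\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\renewcommand{\k}{\mathfrak{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Rm}{\mathrm{R}}
\newcommand{\Ru}{\mathcal{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\bu}{\bullet}
\newcommand{\tp}{\otimes}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Tr}{\operatorname{Tr}}
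\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Quantum conjugacy classes of simple groups\\ at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $t$ be a semisimple element of a simply connected simple complex group $G$. The quantized polynomial algebra of its class, realized on a highest weight module, is a flat family over the punctured $q$-line. We prove that its fibre at a root of unity, of any order, has no non-trivial invariant ideals exactly when the quantum Frobenius map preserves the dimension of the class. The fibre is then a vector bundle over the Frobenius image of the class and is generically a matrix algebra of explicit size. We also prove that, for every $G$ and $t$ and all but finitely many $q$, the algebra is defined by its central character and by a minimal polynomial in the adjoint representation.
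\end{abstract}

{\small \underline{Mathematics Subject Classifications}: 17B37, 20G42, 81R50.}

{\small \underline{Key words}: Quantum groups, conjugacy classes, roots of unity, quantum Frobenius map.}

\tableofcontents

\section{Introduction}

A semisimple conjugacy class $O_t$ of a simple complex group $G$ can be quantized by letting the reflection equation algebra $\C_q[G]\subset U_q(\g)$ act on a suitable module of highest weight. For the classical series this is the work of Mudrov and of Ashton and Mudrov \cite{M1,AM,M2}. Baranov, Mudrov and Ostapenko \cite{BMO} treated $G_2$. Their theorem says that the resulting operator algebra is a flat deformation of $\C[O_t]$, that it depends only on the class, and that its relations are given by a central character and by the minimal polynomial of the matrix $\Q=\Ru_{21}\Ru$ on $\C^7$. Roots of unity are excluded in all these papers.

Here $G$ is any simply connected simple group, $t$ is any semisimple element, and $q$ may be a root of unity of any order. The main result gives a necessary and sufficient condition for the specialized algebra to remain homogeneous, that is, to have no non-trivial invariant ideals. If $q$ has odd order $\ell$, prime to $3$ for $G_2$, the condition is that $t$ and $t^\ell$ have the same centralizer. The algebra is then a vector bundle of rank $\ell^{\dim O_t}$ over the class of $t^\ell$, and generically a matrix algebra. Even and small orders are covered too, and for some of them the base is a class of the group with the dual root system. We also extend the presentation of \cite{BMO} to every class of every simple group, using the adjoint representation. It holds for all but finitely many $q$, roots of unity included.

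The proof begins at roots of unity, where the simple module attached to $t$ is finite dimensional and its character is found by rank one calculations. Letting the order grow gives the generic character, and with it flatness. The generic multiplicities then bound the size of the fibre at any root of unity, and the finite dimensional module shows that the bound is attained.

The structure of quantum groups at odd roots of unity is due to De Concini, Kac and Procesi \cite{DK,DKP}. The dimension of our finite dimensional module is their lower bound; modules attaining this bound are studied in \cite{CS}. The quantum Frobenius map is Lusztig's \cite{L}, and the contraction of Section \ref{secFr} is a form of his Frobenius splitting, cf. \cite{McG}. For arbitrary orders see \cite{N}. The Frobenius centre of $\C_q[G]$, and the removal of signs by a Cartan twist, appear in \cite{LTV} for orders that are not too small. We prove what we need of this theory, so that no order is left out. Moving a highest weight along a reduced word is a familiar device for Lie superalgebras and Nichols algebras. The comparison of ideals with submodules of a Verma module follows \cite{BG,Jo}, and minimal polynomials over the classical $U(\g)$ are studied in \cite{OO}.

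Sections \ref{secCC} and \ref{secU} fix the classical and quantum data, and the theorem is stated in Section \ref{secQCC}. Section \ref{secFr} constructs the Frobenius subalgebra. Section \ref{secHW} computes characters and the classical limit. Roots of unity are dealt with in Section \ref{secRoot}, and the relations in Section \ref{secRel}. A verification of signs is left to the Appendix.

We use the following conventions.
\begin{itemize}
\item $X[\mu]$ is a weight or degree component of $X$, and $|x|$ is the degree of a homogeneous element.
\item $a\simeq b$ means equality up to a non-zero scalar.
\item $\int$ is the constant term of a formal character. For a Laurent polynomial it is the integral over the compact torus.
\end{itemize}

\section{Semisimple classes and their Frobenius images}\label{secCC}

Let $T\subset G$ be a maximal torus, with Weyl group $W$, roots $\Rm\supset\Rm^+$, simple roots $\al_i$ and simple reflections $\si_i$. Let $\Gamma\subset\La$ be the root and weight lattices and $\rho$ the half-sum of $\Rm^+$. Short roots have square length $2$, and $q_\al=q^{(\al,\al)/2}$.

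Fix $t\in T$ with centralizer $K$, and put $\k=\mathrm{Lie}\,K$. By Steinberg's theorem \cite{St}, $K$ is connected and the stabilizer of $t$ in $W$ is the Weyl group $W_\k$ of $\Rm_\k=\{\al\in\Rm:\al(t)=1\}$. Let $\kappa$ be the half-sum of $\Rm_\k^+=\Rm_\k\cap\Rm^+$. The class $O_t=G/K$ is closed in $G$.

Our ground ring is $\A=\C[q^{\pm1/N}]$ with $N=2|\La/\Gamma|$, and $\K$ is an algebraic closure of its fraction field. A value $\eps\in\C^\times$ of $q$ always comes with a choice of $\eps^{1/N}$, and $X_\eps$ is the corresponding specialization of an $\A$-module $X$. The classical point is $\eps^{1/N}=1$.

Let $\eps$ be a root of unity. Denote by $\ell_\al$ the order of $\eps_\al^2$, and put
$$
\al^\bu=\ell_\al\al,\qquad \La^\bu=\{\mu\in\La:\ \eps^{2(\mu,\bt)}=1\ \mbox{ for all }\bt\in\Gamma\}.
$$
The $\al^\bu$ form a root system with Weyl group $W$, simple roots $\al_i^\bu$, coroots $\al^\vee/\ell_\al$ and weight lattice $\La^\bu$. Let $\Gamma^\bu$ be its root lattice and $G^\bu$ the simply connected group. Note that $n\al\in\Gamma^\bu$ only if $\ell_\al\mid n$. The \emph{Frobenius image} of $t$ is the point $t^\bu$ of the maximal torus of $G^\bu$ given by
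$$
\mu(t^\bu)=\mu(t)\,\eps^{2(\kappa-\rho,\mu)},\qquad \mu\in\La^\bu .
$$
Then $\al^\bu(t^\bu)=\bigl(\al(t)\eps^{2(\kappa,\al)}\bigr)^{\ell_\al}$. The centralizer $H$ of $t^\bu$ is connected, and the set $\Rm_H=\{\al\in\Rm:\al^\bu(t^\bu)=1\}$ contains $\Rm_\k$. We call $\eps$ \emph{admissible} if $\Rm_H=\Rm_\k$. Equivalently, $\dim O_{t^\bu}=\dim O_t$, or
\begin{equation}\label{adm}
\al(t)\,\eps^{2(\kappa,\al)}\notin\eps_\al^{2\Z}\qquad\mbox{for all }\al\in\Rm\setminus\Rm_\k .
\end{equation}
Put
$$
d=\prod_{\al\in\Rm^+\setminus\Rm_\k}\ell_\al .
$$
If $\eps$ has odd order $\ell$, prime to $3$ for $G_2$, then $G^\bu=G$, $t^\bu=t^\ell$ and $d=\ell^{\frac12\dim O_t}$. For the two pseudo-Levi classes of $G_2$ the data are as follows, where $\ell$ is the order of $\eps^2$.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$\k$ & $\eps$ is admissible iff & $d$\\ \hline
$\mathfrak{sl}(3)$ & $3\nmid\ell$ & $\ell^3$\\ \hline
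$\mathfrak{sl}(2)\oplus\mathfrak{sl}(2)$ & $2\nmid\ell$ & $\ell^4/\gcd(\ell,3)^2$\\ \hline
\end{tabular}
\end{center}

\section{Quantized universal enveloping algebra}\label{secU}
\subsection{Integral forms}

The algebra $U_q(\g)$ has the standard generators $e_i,f_i$ and $k_\mu$, $\mu\in\La$, with $k_i=k_{\al_i}$ and
$$
\Delta e_i=e_i\tp1+k_i\tp e_i,\qquad \Delta f_i=f_i\tp k_i^{-1}+1\tp f_i .
$$
Let $U$ be Lusztig's form over $\A$, with divided powers \cite{L}. Modules over $U$ and $U_\eps$ are understood to be $\La$-graded and locally finite. On a vector of weight $\mu$,
\begin{equation}\label{ef}
e_i^{(m)}f_i^{(n)}=\sum_{j\geqslant0}\qb{m-n+(\mu,\al_i^\vee)}{j}_{q_i}f_i^{(n-j)}e_i^{(m-j)} .
\end{equation}
At a root of unity put $c_i=\eps_i^{\ell_i^2}=\pm1$. We will use that
\begin{equation}\label{binom}
\qb{a\ell_i}{j}_{\eps_i}=0\ \mbox{ if }\ell_i\nmid j,\qquad \qb{a\ell_i}{\ell_i}_{\eps_i}=c_i^{a-1}a .
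\end{equation}

Fix a reduced word for the longest element of $W$. It gives root vectors $e_\al,f_\al$ through the braid automorphisms $T_w$. Put $\hat e_\al=(q_\al-q_\al^{-1})e_\al$ and $\hat f_\al=(q_\al-q_\al^{-1})f_\al$. For a tuple $\bn=(n_\al)_{\al\in\Rm^+}$ write $|\bn|=\sum n_\al\al$, and let $e^{(\bn)},f^{(\bn)},\hat e^{\bn},\hat f^{\bn}$ be the ordered monomials. The elements $\hat f^\bn k_\mu\hat e^\bm$ form a basis of an $\A$-subalgebra $\hat U$, which is stable under the $T_w$ \cite[\S12]{DP}. Its subalgebras $\hat U^\pm$, spanned by the $\hat e^\bn$ and the $\hat f^\bn$, are the lattices dual to $U^\mp$. The R-matrix acts by
\begin{equation}\label{R}
\Ru=q^{\Omega}\sum_\bn\gamma_\bn\,f^{(\bn)}\tp\hat e^\bn=q^{\Omega}\sum_\bn\gamma_\bn\,\hat f^\bn\tp e^{(\bn)},
\end{equation}
where $q^\Omega$ is $q^{(\mu,\nu)}$ on weights $\mu,\nu$, the $\gamma_\bn$ are units of $\A$, and $\gamma_0=1$ \cite[Ch.~8]{Ja}.

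\subsection{The matrix $\Q$}

Let $1_\eta$ be the projector to weight $\eta$. Let $\F$ be the $\A$-module of matrix coefficients of finite dimensional modules that take values in $\A$ on all $e^{(\bn)}1_\eta f^{(\bm)}$. For $c\in\F$ put $\Q(c)=(c\tp\mathrm{id})(\Ru_{21}\Ru)$. By (\ref{R}),
\begin{equation}\label{Q}
\Q(c)=\sum_{\bn,\eta,\bm}\gamma_\bn\gamma_\bm\,c\bigl(e^{(\bn)}1_\eta f^{(\bm)}\bigr)\,b_{\bn,\eta,\bm},\qquad
b_{\bn,\eta,\bm}=k_{\eta+|\bn|}\hat f^\bn k_\eta\hat e^\bm .
\end{equation}
The reflection equation algebra is $\C_q[G]=\Q(\F)\subset\hat U$. Up to units, the $b_{\bn,\eta,\bm}$ are part of a basis of $\hat U$. Hence $\C_\eps[G]$ embeds in $\hat U_\eps$ for every $\eps$. The algebra $\C_q[G]$ is Noetherian \cite[Theorem 1.1]{BR}. At the classical point it becomes $\C[G]$ with the conjugation action.

Write $\Q_V$ for the matrix obtained by evaluating the first leg of $\Ru_{21}\Ru$ in a module $V$. Its entry from weight $\nu$ to weight $\nu'$ has degree $\nu-\nu'$. The entries define a $U$-linear map $V^*\tp V\to\C_q[G]$ for the adjoint action, and
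\begin{equation}\label{RE}
\Q_{V\tp V'}=\Ru_{12}^{-1}\Q_1\Ru_{12}\Q_2,\qquad \Ru_{21}\Q_1\Ru_{12}\Q_2=\Q_2\Ru_{21}\Q_1\Ru_{12}.
\end{equation}
The traces $\tau_V=\Tr_V(k_{2\rho}\Q_V)$ are invariant and central. Over $\K$, and over the local ring of the classical point, the invariants are generated by the traces $\tau_j$ of the fundamental modules $V_j$.

\begin{lemma}\label{monom}
Given $\bn$, both $b_{\bn,\eta,0}$ and $b_{0,\eta,\bn}$ lie in $\C_q[G]$ for all sufficiently antidominant $\eta$.
\end{lemma}
\begin{proof}
Take the Weyl module generated by a lowest vector $w$ of weight $\eta$. The vectors $e^{(\bn')}w$ with $|\bn'|=|\bn|$ form a basis of a weight space. Let $\xi$ be the coordinate of $e^{(\bn)}w$ and $c(u)=\xi(uw)$. Then $\Q(c)=\gamma_\bn b_{\bn,\eta,0}$ by (\ref{Q}). The contragredient module gives $b_{0,\eta,\bn}$ in the same way.
\end{proof}
In particular, $\hat U$ is generated by $\C_q[G]$ and the $k_\mu$.

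\section{Quantum conjugacy classes}\label{secQCC}

We write points of $T(\K)$ as $q^\mu$; for $\mu\in\La+\frac12\Gamma$ this is the point $\eta\mapsto q^{(\mu,\eta)}$. Let $\tilde M_\mu$ be the Verma module over $\K$ with highest vector $v$ and highest weight $q^\mu$, and let $L_\mu$ be its simple quotient. We call $s_\mu=q^{2(\mu+\rho)}$ their \emph{parameter}. Let $\phi_\mu(a)$ be the coefficient of $v$ in $av$. By (\ref{Q}), $\phi_\mu(\Q_V)$ is the action of $q^{2\mu}$ on $V$. Thus $\phi_\mu$ on $\C_q[G]$ depends only on $s_\mu$, and $\tau_V$ acts on $\tilde M_\mu$ by $\ch V(s_\mu)$.

As in \cite{BMO}, attach to $t$ the weight $\la$ with
\begin{equation}\label{base}
q^\la=\sqrt t\,q^{\kappa-\rho},\qquad s=s_\la=t\,q^{2\kappa},
\end{equation}
where $\sqrt t\in T$ is any square root. Put $\phi=\phi_\la$ and $M_\la=\hat Uv\subset L_\la$. Let $A=\C_q[O_t]$ be the image of $\C_q[G]$ in $\End(M_\la)$, and let $I$ be the kernel. The ideal $I$ is stable under the adjoint action, so $U$ acts on $A$.

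For a simple module $V$ of highest weight $\nu_1$ put
$$
x_\nu=\nu(t)\,q^{(\nu,\nu+2\kappa)-(\nu_1,\nu_1+2\rho)},\qquad p_V(x)={\prod_\nu}'(x-x_\nu).
$$
Here $\nu$ runs over the $\k$-highest weights of the classical module $V$, and each distinct $x_\nu$ is taken once. Let $J_V\subset\C_q[G]$ be the ideal generated by the entries of $p_V(\Q_V)$ and by the elements $\tau_j-\ch V_j(s)$. It is invariant. It depends only on the orbit $Wt$, because $p_V$ and $Ws$ do.

At a root of unity, $\C_\eps[G]$ contains a \emph{Frobenius subalgebra} $Z$, constructed in Section \ref{secFr}. It is central if the order of $\eps$ is odd. In general it becomes central for a product $\circ$ that differs from the original one by a bicharacter on degrees. The algebra $(Z,\circ)$ maps onto $\C[O_{t^\bu}]$. We denote the kernel by $\n$, and the ideal of the point $t^\bu$ by $\m\supset\n$.

\begin{thm}\label{main}
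Let $G$ be a simply connected simple group and $t\in T$.
\begin{enumerate}
\item[{\rm i)}] The algebra $A$ is free over $\A$, its classical fibre is $\C[O_t]$, and it depends only on the $W$-orbit of $t$.
\item[{\rm ii)}] Let $V$ be the adjoint module, or any non-trivial simple module such that $p_V$ has no multiple roots at the classical point. Then $A_\eps=\C_\eps[G]/J_V$ for all but finitely many $\eps\in\C^\times$, and $I=J_V$ over $\K$. In the second case $I=J_V$ also over the local ring of the classical point.
\item[{\rm iii)}] For a root of unity $\eps$ of any order, the following are equivalent:
\begin{enumerate}
\item[{\rm a)}] $\eps$ is admissible;
\item[{\rm b)}] the only $U_\eps$-invariant ideals of $A_\eps$ are $0$ and $A_\eps$;
\item[{\rm c)}] $\n A_\eps=0$.
\end{enumerate}
When they hold, $(A_\eps,\circ)$ is a projective module of rank $d^2$ over its central subalgebra $Z/\n=\C[O_{t^\bu}]$, and it is an Azumaya algebra of degree $d$ over a neighbourhood of $t^\bu$.
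\end{enumerate}
\end{thm}

This contains the theorem of \cite{BMO}. Indeed, let $G=G_2$ and $V=\C^7$, and suppose that two weights satisfy $\nu(t)=\nu'(t)$. Either $\nu-\nu'\in\Rm_\k$, and they lie in the same $\k$-constituent, or $\nu'=-\nu$, and they lie in dual constituents. In both cases the two constituents give the same root of $p_V$. So ii) applies to $\C^7$ for every $t$.

\begin{remark}\label{exc}
{\rm Exceptional values in ii) do occur, even admissible ones. For $G=SL(2)$ and $t=1$ we have $A=\A$. If $\eps^2=-1$, both characters $\Q_{\C^2}\mapsto\pm1$ satisfy the adjoint relations. We do not determine the exceptional set in general. Nor do we describe the invariant ideals of $A_\eps$ when $\eps$ is not admissible.}
\end{remark}

The remaining sections prove Theorem \ref{main}.

\section{Frobenius subalgebra}\label{secFr}

In this section $\eps$ is an arbitrary root of unity. Define a bicharacter on $\Gamma$ by $\om(\al_i,\al_j)=\eps^{(\al_i,\al_j)}$ for $i<j$ and $\om(\al_i,\al_j)=1$ for $i\geqslant j$. A check on generators shows that, for $\bt\in\Gamma^\bu$ and $\gamma\in\Gamma$,
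\begin{equation}\label{om}
\om(\bt,\gamma),\ \om(\gamma,\bt)\in\{\pm1\},\qquad \om(\bt,\gamma)\om(\gamma,\bt)=\eps^{(\bt,\gamma)} .
\end{equation}
All these signs are $+1$ if the order of $\eps$ is odd. For $\Gamma$-graded algebras and modules put $a\circ b=\om(|a|,|b|)ab$.

\subsection{Contraction}

For a $U_\eps$-module $X$ and $\mu_0\in\La^\bu$ let $X^{\mu_0}=\bigoplus_{\bt\in\Gamma^\bu}X[\mu_0+\bt]$. Put $\varsigma_i=\eps^{(\mu_0,\al_i^\bu)}=\pm1$, and choose signs $a_i,b_i$ with $a_ib_i=\varsigma_i$. On $X[\mu_0+\bt]$ define
\begin{equation}\label{EF}
E_i=a_i\,\om(\al_i^\bu,\bt)\,e_i^{(\ell_i)},\qquad F_i=b_ic_i\,\om(\bt,\al_i^\bu)\,f_i^{(\ell_i)} .
\end{equation}
We write $X^\bu$ for $X^0$ with $a_i=b_i=1$. The following lemma is proved in the Appendix.

\begin{lemma}\label{contr}
{\rm a)} The operators (\ref{EF}) make $X^{\mu_0}$ a rational $G^\bu$-module with the given weights.

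{\rm b)} Let all weights of $X$ lie in $-\mu_0+\Gamma^\bu$, and let $Y$ be any module. Use the signs $(a_i,b_i)=(1,\varsigma_i)$ on $X$ and $(\varsigma_i,1)$ on $Y^{\mu_0}$. Then
$$
x\tp y\mapsto\om(\bt,\gamma)\,x\tp y,\qquad x\in X[-\mu_0+\bt],\quad y\in Y[\mu_0+\gamma],
$$
is an isomorphism of $G^\bu$-modules $X\tp Y^{\mu_0}\to(X\tp Y)^\bu$.
\end{lemma}

Call a finite dimensional $U_\eps$-module a \emph{Frobenius module} if it is a direct sum of modules each having all its weights in one coset of $\Gamma^\bu$ in $\La^\bu$. This class is closed under tensor products and duals. On such a module $e_\al^{(n)}$ and $f_\al^{(n)}$ vanish unless $\ell_\al\mid n$. Also $(e_i^{(\ell_i)})^a\simeq e_i^{(a\ell_i)}$, and likewise for $f_i$. So its submodules are the same as its $G^\bu$-submodules, and it is semisimple.

\begin{lemma}\label{simpleFr}
The simple $U_\eps$-module $V$ with dominant highest weight $\mu\in\La^\bu$ is a Frobenius module. Hence it is the simple $G^\bu$-module of highest weight $\mu$.
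\end{lemma}
\begin{proof}
Suppose $\eta$ is maximal among the weights of $V$ outside $\mu+\Gamma^\bu$. Then $V[\eta]$ is spanned by vectors $f_i^{(n)}w$, where $w$ has weight in $\mu+\Gamma^\bu$ and $\ell_i\nmid n$. Let $m>0$. By maximality, $e_j^{(m)}f_i^{(n)}w=0$ unless $j=i$ and $m\equiv n\bmod\ell_i$. In that case apply (\ref{ef}). By maximality again, $e_i^{(m-r)}w=0$ unless $r\equiv m\bmod\ell_i$. For such $r$ we have $\ell_i\nmid r$, so the binomial coefficient vanishes by (\ref{binom}). Thus $f_i^{(n)}w$ is singular, hence zero. This contradicts $V[\eta]\neq0$.
\end{proof}

\subsection{The subalgebra $Z$}

Let $Z\subset\C_\eps[G]$ be the span of the entries of $\Q_V$ over all Frobenius modules $V$. It is a $U_\eps$-submodule with weights in $\Gamma^\bu$.

\begin{propn}\label{Z}
{\rm a)} $Z$ is a subalgebra, and $za=\eps^{(|z|,|a|)}az$ for homogeneous $z\in Z$ and $a\in\C_\eps[G]$. Hence $Z$ is central for $\circ$.

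{\rm b)} The functional $\phi$ is a character of $Z$; let $\m$ be its kernel. The orbit map $z\mapsto\bigl(g\mapsto\phi(g^{-1}z)\bigr)$ is a $G^\bu$-equivariant algebra homomorphism of $(Z,\circ)$ onto $\C[O_{t^\bu}]=\C[G^\bu/H]$.

{\rm c)} The elements $\hat e_\al^{\ell_\al}$ and $\hat f_\al^{\ell_\al}$ are normal in $\hat U_\eps$, and $\C_\eps[G]/\m\C_\eps[G]$ is finite dimensional.
\end{propn}
\begin{proof}
a) We have $f_\al^{(n)}\tp\hat e_\al^n=(\eps_\al-\eps_\al^{-1})^n[n]_{\eps_\al}!\,f_\al^{(n)}\tp e_\al^{(n)}$, and the scalar vanishes for $n\geqslant\ell_\al$. So $\Ru=\eps^\Omega$ on any tensor product with a Frobenius factor. The first formula in (\ref{RE}) now shows that $Z$ is a subalgebra. Let $z$ be an entry from weight $\nu$ to $\nu'$ for a Frobenius module, and let $a$ be an entry from $\mu$ to $\mu'$ for any module. The second formula in (\ref{RE}) gives $za=\eps^{(\nu+\nu',\mu-\mu')}az$. As $\nu'\in\La^\bu$, the factor equals $\eps^{(|z|,|a|)}$. Centrality follows from (\ref{om}).

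b) The functional $\phi$ is multiplicative in degree $0$ and vanishes in other degrees. If $z,z'\in Z$ have opposite non-zero degrees, one of them kills $v$. They commute up to sign, so $\phi(zz')=0$. Hence $\phi$ is a character for both products. By Lemma \ref{contr} b) with $\mu_0=0$, the group $G^\bu$ acts on $(Z,\circ)$ by automorphisms. So the orbit map is a homomorphism.

Let $V$ be a simple Frobenius module, and apply Lemma \ref{contr} b) to $V^*\tp V$. The evaluation map $V^*\tp V\to\C$ becomes a non-degenerate $G^\bu$-invariant pairing. This identifies $(V^*\tp V)^\bu$ with the endomorphisms of the $G^\bu$-module $V$, preserving the weights of both factors, and evaluation becomes the trace. Since $\phi(\Q_V)$ is the action of $t^\bu$, the functional $\phi$ becomes $x\mapsto\Tr(xt^\bu)$. The orbit map therefore sends the span of the entries of $\Q_V$ onto the matrix coefficients of $V$ restricted to $O_{t^\bu}$. By Lemma \ref{simpleFr}, all simple $G^\bu$-modules occur, and these restrictions span $\C[O_{t^\bu}]$.

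c) Call $\bn$ divisible if $\ell_\al\mid n_\al$ for all $\al$. Take the simple Frobenius module with lowest vector $w$ of sufficiently antidominant weight $\eta\in\La^\bu$. The vector $e^{(\bn)}w$ vanishes unless $\bn$ is divisible. The number of divisible $\bn$ with $|\bn|=\bt$ equals the dimension of the weight space $\eta+\bt$, by Lemma \ref{simpleFr}. So these vectors form a basis of it. The proof of Lemma \ref{monom} now gives $b_{\bn,\eta,0},\,b_{0,\eta,\bn}\in Z$ for divisible $\bn$.

In particular $Z$ contains $k_{2\eta}$ for antidominant $\eta\in\La^\bu$. These elements are central in $\hat U_\eps$ and invertible modulo $\m$, so we may invert them. The localization of $Z$ contains
$$
k_{\al^\bu}\hat f_\al^{\ell_\al},\qquad \hat e_\al^{\ell_\al},\qquad k_{2\eta}\quad(\eta\in\La^\bu).
$$
These commute up to scalars with the $k_\mu$ and with homogeneous elements of $\C_\eps[G]$, so they are normal in $\hat U_\eps$. By Lemma \ref{monom} and (\ref{Q}), the localization of $\C_\eps[G]$ is the span of all $b_{\bn,\eta,\bm}$. It is generated over the localization of $Z$ by those with $n_\al,m_\al<\ell_\al$ and with $\eta$ in a set of representatives of $\La/\La^\bu$. This set is finite.
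\end{proof}

The kernel $\n$ of the orbit map is the largest $G^\bu$-submodule of $\m$. It is a $U_\eps$-submodule of $Z$, and a graded ideal for both products.

\section{Highest weight modules}\label{secHW}

Characters of modules with weights in $q^{\la+\La}$ are normalized so that $q^{\la+\bt}$ contributes $e^\bt$.

\subsection{The finite dimensional module}

Let $\eps$ be a root of unity, and let $L$ be the graded simple quotient of the $\hat U_\eps$-module $(M_\la)_\eps$. A normal homogeneous element $z$ of non-zero degree kills $L$, since $zL=\hat U^-_\eps zv$ is a graded submodule that misses degree $0$. By Proposition \ref{Z}, $L$ is finite dimensional and is killed by $\m$.

\begin{lemma}\label{dense}
The map $A_\eps/\m A_\eps\to\End(L)$ is surjective.
\end{lemma}
\begin{proof}
Graded subspaces of $L$ are stable under the $k_\mu$. By Lemma \ref{monom}, $L$ is therefore graded simple over $A_\eps$. The radical of the image of $A_\eps$ is graded, so it is zero. The commutant is graded too. Its non-zero homogeneous elements are invertible, so they have degree $0$ and are scalars. The density theorem applies.
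\end{proof}

\begin{propn}\label{chL}
If $\eps$ is admissible, then
$$
\ch L=\prod_{\al\in\Rm^+\setminus\Rm_\k}\frac{1-e^{-\al^\bu}}{1-e^{-\al}} .
$$
In particular $\dim L=d$.
\end{propn}
\begin{proof}
If $\hat e_\al u=0$ and $k_\al u=yu$, then
\begin{equation}\label{string}
\hat e_\al\hat f_\al^{\,j}u=(\eps_\al^j-\eps_\al^{-j})(y\eps_\al^{1-j}-y^{-1}\eps_\al^{j-1})\,\hat f_\al^{\,j-1}u .
\end{equation}
Let $\al\in\Rm^+\setminus\Rm_\k$. By (\ref{adm}), no eigenvalue $y$ of $k_\al$ on $L$ has $y^2\in\eps_\al^{2\Z}$. So the coefficient in (\ref{string}) is non-zero for $0<j<\ell_\al$, while $\hat f_\al^{\ell_\al}L=0$. Every graded composition factor of $L$ over the rank one subalgebra of $\al$ is thus a string of length $\ell_\al$. Hence $\ch L$ is divisible by $(1-e^{-\al^\bu})/(1-e^{-\al})$. These polynomials are pairwise coprime, so their product divides $\ch L$. It remains to show that the lowest degree of $L$ is that of the product.

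Let $w_j$ be the initial subwords of our reduced word and $\bt_1,\bt_2,\ldots$ the corresponding positive roots. Put
$$
\mu_j=-\sum_{i\leqslant j,\ \bt_i\notin\Rm_\k}(\ell_{\bt_i}-1)\bt_i .
$$
We claim that $L$ has a non-zero vector $v_j$ of degree $\mu_j$ that is highest for the system $w_j\Rm^+$. Then $L=T_{w_j}(\hat U^-_\eps)v_j$, and the last value of $j$ gives what we need.

Start with $v_0=v$, and suppose that $v_{j-1}$ has been found. The root $\bt=\bt_j$ is simple in $w_{j-1}\Rm^+$. So the part of $L$ in degrees $\mu_{j-1}+\Z\bt$ is spanned by the $\hat f_\bt^{\,i}v_{j-1}$. The last non-zero one is highest for $w_j\Rm^+$ by degree reasons, and we take it as $v_j$. If $\bt\notin\Rm_\k$, it has $i=\ell_\bt-1$.

If $\bt\in\Rm_\k$, use (\ref{base}) and $\eps^{2(\bt_i^\bu,\bt)}=1$. They show that $k_\bt^2$ acts on $v_{j-1}$ by $\eps^{-(\delta,\bt)}$, where $\delta$ is the sum of the roots in $w_{j-1}\Rm^+\setminus\Rm_\k$. The reflection in $\bt$ permutes this set, so $(\delta,\bt)=0$. By (\ref{string}), $\hat f_\bt v_{j-1}$ is then singular for $w_{j-1}\Rm^+$, hence zero. So $i=0$, and the claim follows.
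\end{proof}

\begin{corollary}\label{chM}
$\ch L_\la=\prod_{\al\in\Rm^+\setminus\Rm_\k}(1-e^{-\al})^{-1}$.
\end{corollary}
\begin{proof}
The dimension of $L_\la$ in degree $-\bt$ is the rank of the matrix $\phi(\hat e^\bm\hat f^\bn)$ with $|\bm|=|\bn|=\bt$. Its entries lie in $\A$, and its rank at $\eps$ is $\dim L[-\bt]$. The two ranks agree for all but finitely many $\eps$. If $\eps^{1/N}$ has sufficiently large prime order $p$, then $\ell_\al=p$ and $\al^\bu(t^\bu)=\al(t)^p$, so $\eps$ is admissible. Apply Proposition \ref{chL} and let $p$ grow.
\end{proof}

\subsection{Classical limit}

Let $\Oc_\la$ be the part of the category $\Oc$ over $\K$ with weights in $q^{\la+\La}$. The traces $\tau_j$ separate $W$-orbits of parameters. If $sq^{2\bt}=w(s)$ with $\bt\in\La$, then $w(t)=t$, and so
\begin{equation}\label{link}
w\in W_\k,\qquad \bt=w\kappa-\kappa\leqslant0 .
\end{equation}
Thus $\la$ is the largest weight in its block. Consequently $\tilde M_\la$ is projective in $\Oc_\la$, and
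\begin{equation}\label{mult}
\dim\Hom(\tilde M_\la,X)=[X:L_\la]=\int\ch X\prod_{\al\in\Rm^+}(1-e^{-\al}),\qquad X\in\Oc_\la .
\end{equation}

If $X\subset\C_q[G]\tp\K$ is an $\ad$-invariant subspace, then $XL_\mu=U_q^-Xv$ is a submodule with top component $\phi_\mu(X)v$. Hence
\begin{equation}\label{kill}
XL_\mu=0\quad\Longleftrightarrow\quad\phi_\mu(X)=0 .
\end{equation}
Let $A^{(r)}\subset A$ be the intersection of $A$ with the sum of the first $r$ isotypic components of $A\tp\K$, in some enumeration.

\begin{propn}\label{flat}
A simple module $V$ occurs in $A\tp\K$ with multiplicity $\dim V^K$, where $V^K$ is taken in the classical module. Each $A^{(r)}$ is free of finite rank, $A$ is free, and its classical fibre is $\C[O_t]$. For every $\eps$, the module $A_\eps$ is the union of its submodules $A^{(r)}_\eps$.
\end{propn}
\begin{proof}
The space $\Hom_U(V,A\tp\K)$ embeds in $\Hom(V\tp L_\la,L_\la)$. By (\ref{mult}), Corollary \ref{chM} and the Weyl character formula, its dimension is at most
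$$
[V\tp L_\la:L_\la]=\int\ch V\prod_{\al\in\Rm_\k^+}(1-e^{-\al})=\dim V^K .
$$
By (\ref{kill}), the map $a\mapsto\bigl(u\mapsto\phi(\ad(u)a)\bigr)$ embeds $A$ in $\F$. It sends $A^{(r)}$ to integral matrix coefficients of finitely many simple modules, so $A^{(r)}$ is finitely generated. The quotients $A/A^{(r)}$ are torsion free and $\A$ is a principal ideal domain. This gives freeness and the last assertion.

At the classical point $\phi$ is evaluation at $t$. The image of $I$ in $\C[G]$ is $G$-stable and vanishes at $t$, so the classical fibre of $A$ maps onto $\C[O_t]$. Its multiplicities are those of $A\tp\K$, and those of $\C[O_t]$ are $\dim V^K$. So the bound is attained and the map is bijective.
\end{proof}

\section{Module structure of $A_\eps$}\label{secRoot}

Here we prove Theorem \ref{main} iii). Let $\eps$ be any root of unity, and put
$$
B=A_\eps,\qquad B'=B/\n B,\qquad \bar B=B/\m B .
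$$
The ideal $\n B$ is invariant, and it is proper because it kills $L$. The algebra $\bar B$ is finite dimensional by Proposition \ref{Z}. For a $U_\eps$-module $X$ let $n(X)$ be the dimension of the space of $G^\bu$-invariants in $X^\bu$. This is additive on exact sequences. Put
$$
D_\k=\prod_{\al\in\Rm_\k}(1-e^{\al^\bu}),\qquad
\delta=\prod_{\al\in\Rm_H\setminus\Rm_\k}(1-e^{\al^\bu}),\qquad
\theta=\prod_{\al\in\Rm\setminus\Rm_\k}\frac{1-e^{\al^\bu}}{1-e^{\al}} .
$$
These are functions on the compact torus $\Hom(\Gamma,S^1)$, with $D_\k\geqslant0$ and $\theta(1)=d^2$. In this section $V$ is a finite dimensional $U_\eps$-module with weights in $\Gamma$.

\subsection{Two counts of invariants}

\begin{propn}\label{count}
Let $W_H$ be the Weyl group of $H$. Then
$$
n(B\tp V)=\frac1{|W_\k|}\int\ch V\cdot\theta\,D_\k,\qquad
n(B'\tp V)=\frac1{|W_H|}\int\ch V\cdot\ch\bar B\cdot\delta\,D_\k .
$$
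\end{propn}
\begin{proof}
The Laurent polynomial $\Theta=\prod_{\al\in\Rm}(1-e^{\al^\bu})/(1-e^\al)$ is $W$-invariant, so it is a virtual character of $G$. For finite dimensional $X$, Weyl's integration formula for $G^\bu$ gives
$$
n(X)=\frac1{|W|}\int\ch X\cdot\Theta\prod_{\al\in\Rm}(1-e^\al).
$$
This is the multiplicity of the trivial character of $G$ in $\ch X\cdot\Theta$. Take $X=A^{(r)}_\eps\tp V$. By Proposition \ref{flat}, $\ch A^{(r)}$ is the character of a sum of isotypic components of $\C[G/K]$. By Frobenius reciprocity, for large $r$ the number $n(X)$ is the multiplicity of the trivial character of $K$ in $\ch V\cdot\Theta$. Weyl's formula for $K$ gives the first equality.

Left multiplication $Z\tp(B'\tp V)\to B'\tp V$ is $U_\eps$-linear. By Lemma \ref{contr} b), the product $\circ$ makes $(B'\tp V)^\bu$ a $G^\bu$-equivariant module over $Z/\n=\C[G^\bu/H]$. Passing to the fibre at $t^\bu$ is an equivalence between such modules and rational $H$-modules, and it takes $G^\bu$-invariants to $H$-invariants. The fibre of our module is the part of $\bar B\tp V$ with degrees in $\Gamma^\bu$. Weyl's formula for $H$ gives the second equality; the other degrees do not contribute to the constant term.
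\end{proof}

Let $V_0$ be the sum of the trivial module and the specialized adjoint module, and take $V=V_0^{\tp2j}$. The function $\ch V_0$ is real, and its absolute value attains its maximum only at $1$. Hence the probability measures with density proportional to $(\ch V_0)^{2j}D_\k$ converge weakly to the point mass at $1$. Divide the inequality $n(B'\tp V)\leqslant n(B\tp V)$ by $\int\ch V\cdot D_\k$ and let $j\to\infty$. We obtain
\begin{equation}\label{ineq}
\frac{\delta(1)\dim\bar B}{|W_H|}\leqslant\frac{d^2}{|W_\k|},\qquad\mbox{with equality if }\n B=0 .
\end{equation}

\subsection{Proof of Theorem \ref{main} iii)}

The implication b) $\Rightarrow$ c) holds because $\n B$ is a proper invariant ideal. If $\eps$ is not admissible, then $\delta(1)=0$, so (\ref{ineq}) is strict and $\n B\neq0$. This proves c) $\Rightarrow$ a).

Suppose that $\eps$ is admissible. Then $\delta=1$ and $W_H=W_\k$, so (\ref{ineq}) gives $\dim\bar B\leqslant d^2$. By Lemma \ref{dense} and Proposition \ref{chL},
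$$
\bar B=\End(L),\qquad \ch\bar B=\theta .
$$
The two counts of Proposition \ref{count} now agree, so $n(\n B\tp V)=0$ for every $V$. If $X\subset\n B$ were a non-zero finite dimensional submodule, then $X\tp X^*$ would contain the trivial module, and $n(\n B\tp X^*)$ would be positive. Hence $\n B=0$, which is c).

Choose $V$ with a weight in every coset of $\Gamma^\bu$ in $\Gamma$. The module $(B\tp V)^\bu$ is equivariant with finite dimensional fibre, so it is finitely generated and projective over $\C[O_{t^\bu}]$. It is a direct sum of modules $\bigoplus_{\bt\in\Gamma^\bu}B[\bt-\nu]$, where $\nu$ runs over the weights of $V$. On each of them the action of $Z$ is rescaled by the automorphism $z\mapsto\om(|z|,\nu)z$, which preserves $\m$ and $\n$. Therefore $B$ is finitely generated and projective, of rank $\dim\bar B=d^2$. In particular $Z/\n$ embeds in $B$. The fibre $(\End L,\circ)$ acts faithfully on $(L,\circ)$, so it is again a matrix algebra of size $d$. Since the Azumaya locus is open, it contains a neighbourhood of $t^\bu$.

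Finally, let $P\subset B$ be an invariant ideal. Then $(P\tp V)^\bu$ is an equivariant submodule of $(B\tp V)^\bu$. The fibre functor is exact, so $P/\m P$ embeds in $\bar B$ as an ideal. As $\bar B$ is simple, either $P$ or $B/P$ has zero fibre. The fibre functor is also faithful, so $P=0$ or $P=B$. This proves a) $\Rightarrow$ b). \qed

\section{Module structure of $V\tp L_\la$ and defining relations}\label{secRel}

In this section $V$ is simple, and we work over $\K$ unless stated otherwise. We use three known facts.
\begin{enumerate}
\item[(F1)] The annihilator of $\tilde M_\mu$ in $\C_q[G]$ is generated by the elements $\tau_j-\ch V_j(s_\mu)$. A simple module $E$ occurs in the quotient with multiplicity $\dim E[0]$ \cite{JL1,JL2}.
\item[(F2)] If $L_{\mu-\bt}$ is a subquotient of $\tilde M_\mu$, then $\bt$ is a sum of positive roots $\al$ with $\al(s_\mu)\in q_\al^{2\Z}$ \cite{Jo,VY}. For $\mu\in\la+\La$ these roots lie in $\Rm_\k^+$.
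\item[(F3)] The category $\Oc_\la$ carries a Casimir operator $C$, commuting with $U_q(\g)$ and with all morphisms. It can be normalized so that, on a vector of weight $\la+\nu$,
$$
C=x_\nu+\sum_i u_{i,\nu}f_ie_i+\ldots,\qquad u_{i,\nu}\neq0,
$$
where the omitted terms lie in $U_q^-[-\bt]U_q^+[\bt]$ with $\bt$ of height at least $2$. It coincides with $\Q_V$ on $V\tp\tilde M_\la$ \cite{Dr}, \cite[6.1]{L}.
\end{enumerate}

\subsection{Minimal polynomial}

\begin{propn}\label{minpol}
The minimal polynomial of $\Q_V$ on $V\tp L_\la$ is $p_V$. Hence $J_V\subset I$.
\end{propn}
\begin{proof}
Consider the algebra $\mathcal E\subset\End(V)\tp A$ of elements commuting with the action of $U$ on $V\tp L_\la$. Over the local ring of the classical point, finite $U$-lattices are direct sums of Weyl modules. By Proposition \ref{flat}, $\mathcal E$ is then free of finite rank over this ring, with special fibre $(\End V\tp\C[O_t])^G=\End_K(V)$. This fibre is semisimple, so $\mathcal E\tp\K$ is semisimple. By (F3), $\Q_V$ is central in it, and is therefore diagonalizable.

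By Corollary \ref{chM},
$$
\ch(V\tp L_\la)=\sum_\nu\sum_{w\in W_\k}(-1)^{l(w)}\ch\tilde M_{\la+w(\nu+\kappa)-\kappa},
$$
where $\nu$ runs over the $\k$-highest weights of $V$, with multiplicities. The operator $C$ acts by $x_\nu$ on every Verma module in the inner sum. Characters of simple modules are linearly independent, so the eigenvalues of $\Q_V$ are exactly these $x_\nu$.
\end{proof}

\subsection{The adjoint module}

Let $V$ be the adjoint module and $J=J_V$. Let $\Sigma\subset Ws$ be the set of parameters $s_\mu$ such that $JL_\mu=0$.

\begin{lemma}\label{refl}
If $s'\in\Sigma$ and $\al_i(s')\neq q_i^{2j}$ for all integers $j>0$, then $\si_i(s')\in\Sigma$.
\end{lemma}
\begin{proof}
The space $J[0]$ is spanned by elements $x_0=\ad(e_i)^nx$, where $x\in J[-n\al_i]$ and $\ad(f_i)x=0$. Such an $x$ commutes with $f_i$. In $\tilde M_\mu$ we have $xv=g(q^\mu)f_i^nv$ for a regular function $g$ on $T$. If $\mu$ is dominant integral and $m=(\mu+\rho,\al_i^\vee)$, the vector $f_i^mv$ is singular. Applying $x$ to it shows that $g$ takes the same value at $\mu$ and at $\si_i(\mu+\rho)-\rho$. By density this holds for all $\mu$. Moreover $x_0v=e_i^nxv$, so
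$$
\phi_\mu(x_0)\simeq g(q^\mu)\prod_{j=1}^n\bigl(\al_i(s_\mu)-q_i^{2j}\bigr).
$$
For $s_\mu=s'$ the left side vanishes and the product does not. So $g$ vanishes at $\mu$ and at its reflection, and (\ref{kill}) gives the assertion.
\end{proof}

\begin{lemma}\label{jordan}
If $\al_i\in\Rm_\k$, then $\Q_V$ is not diagonalizable on $V\tp L_{\la-\al_i}$.
\end{lemma}
\begin{proof}
Put $L'=L_{\la-\al_i}$. It is a subquotient of $\tilde M_\la$, so $\Q_V=C$ on $V\tp L'$. By (\ref{link}) and (F2), $\ch L'=\sum a_\bt\ch\tilde M_{\la-\bt}$ with $a_{\al_i}=1$. Here $\bt=\kappa-w\kappa$ with $w\in W_\k$, and $\bt-\al_i$ is a sum of roots from $\Rm_\k^+$. By (\ref{mult}),
$$
[V\tp L':L_\la]=\sum a_\bt\dim V[\bt].
$$
If such a $\bt$ is a root, it lies in $\Rm_\k^+$. The equality $\|\kappa-\bt\|=\|\kappa\|$ gives $(\kappa,\bt^\vee)=1$, so $\bt$ is simple in $\Rm^+_\k$, and hence $\bt=\al_i$. The multiplicity is therefore $1$. Let $Y$ be the summand of $V\tp L'$ in the block of $L_\la$. Its weights are at most $\la$, and it has a vector $y\neq0$ of weight $\la$.

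On the highest vector of $L'$ the element $k_i^2$ acts by $q_i^{-4}$, so no power of $f_i$ kills it. The vectors killed by a power of $f_i$ form a submodule, so $f_i$ is injective on $L'$. By the contravariant form, $e_i$ is surjective on $L'$. Filtering $V$ by weights, we see that both properties pass to $V\tp L'$, and then to $Y$. Choose $y'\in Y$ of weight $\la-\al_i$ with $e_iy'=y$. Since $x_{-\al_i}=x_0$, (F3) gives
$$
(C-x_0)y'\simeq f_iy\neq0,\qquad (C-x_0)f_iy=0 .\qedhere
$$
\end{proof}

\begin{propn}\label{adj}
The ideals $J$ and $I$ coincide over $\K$.
\end{propn}
\begin{proof}
Each $s'\in Ws$ has the form $t'q^{2\kappa(\Psi)}$. Here $t'\in Wt$, $\Psi$ is a positive system for the centralizer of $t'$, and $\kappa(\Psi)$ is its half-sum. We claim that $\Psi\subset\Rm^+$ for all $s'\in\Sigma$.

Otherwise choose $s'\in\Sigma$ with $\Psi\not\subset\Rm^+$ and $w\in W$ with $w\Psi\subset\Rm^+$, so that $l(w)$ is as small as possible. Take $i$ with $w\al_i<0$. Then $\al_i\notin\Psi$, so Lemma \ref{refl} gives $\si_i(s')\in\Sigma$. By minimality $\si_i\Psi\subset\Rm^+$, which forces $-\al_i\in\Psi$. Thus $\al_i(t')=1$, and $s'$ is the parameter of $L_{\la'-\al_i}$, where $\la'$ is attached to $t'$ by (\ref{base}). The ideal $J$ is the same for $t$ and $t'$, and $p_V$ has simple roots. This contradicts Lemma \ref{jordan} for $t'$, and the claim is proved.

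By (\ref{link}), the composition factors of $\tilde M_\la$ have $\Psi=w\Rm_\k^+$ with $w\in W_\k$. So only $L_\la$ is killed by $J$. It follows that $J\tilde M_\la$ is the maximal submodule, and it contains $I\tilde M_\la$.

For a simple finite dimensional $E$, the space $\Hom(E\tp\tilde M_\la,\tilde M_\la)$ has dimension $\dim E[0]$ by (\ref{mult}). Comparing with (F1), we see that every $\ad$-finite endomorphism of $\tilde M_\la$ comes from $\C_q[G]$. Let $X\subset I$ be a finite dimensional submodule. Choose a finite dimensional submodule $X'\subset J$, with basis $x'_j$, such that $X'\tilde M_\la=J\tilde M_\la$. Since $X\tp\tilde M_\la$ is projective, the action map $X\tp\tilde M_\la\to X'\tilde M_\la$ lifts to a morphism into $X'\tp\tilde M_\la$. Write the lift as $x\tp u\mapsto\sum_jx_j'\tp a_j(x)u$. The operators $a_j(x)$ are $\ad$-finite, so they come from $\C_q[G]$. Then $x-\sum_jx_j'a_j(x)$ annihilates $\tilde M_\la$, and it lies in $J$ by (F1). Hence $X\subset J$.
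\end{proof}

\subsection{Proof of Theorem \ref{main} i) and ii)}

By Proposition \ref{adj}, $I$ is the intersection of $\C_q[G]$ with $J\tp\K$. So $I$ depends only on $Wt$. Together with Proposition \ref{flat}, this proves i).

Now let $V$ be non-trivial, and suppose that $p_V$ has simple roots at the classical point. There it is the minimal polynomial of $t$ on $V$, and $J_V$ defines a $G$-stable subscheme of $G$. A point $g$ of this subscheme has semisimple part conjugate to $t$ and acts semisimply on $V$, so $g\in O_t$. Let $\xi t$, with $\xi\in\g$, be a tangent vector to the subscheme at $t$. Differentiating $p_V(g)=0$ shows that the diagonal blocks of $\xi$ on the eigenspaces of $t$ vanish. These blocks represent the $\k$-component of $\xi$, which is therefore zero. So the tangent space has dimension $\dim O_t$, and the subscheme is the reduced class. This is the argument of \cite[\S2]{BMO}.

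Work over the local ring of the classical point. As $A$ is flat, $I/J_V$ has zero special fibre. The algebra $\C_q[G]$ is Noetherian and is a direct sum of Weyl modules. By Hilbert's averaging argument, its multiplicity spaces are finitely generated over the invariants. The invariants become scalars modulo $J_V$, so the multiplicity spaces of $I/J_V$ are finitely generated over the local ring. Nakayama's lemma gives $I=J_V$ over this ring.

In both cases of ii), $I/J_V$ is thus a torsion $\A$-module. The ideal $I$ is finitely generated, so $hI\subset J_V$ for some non-zero $h\in\A$. Then $A_\eps=\C_\eps[G]/J_V$ whenever $h(\eps)\neq0$. \qed

\appendix
\section{Appendix}
\subsection{Proof of Lemma \ref{contr}}

All values of $\om$ below are $\pm1$, by (\ref{om}).

a) Let $x$ have weight $\mu=\mu_0+\bt$. The sign in front of the divided powers is the same in $E_iF_jx$ and in $F_jE_ix$, namely
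$$
a_ib_jc_j\,\om(\al_i^\bu,\bt)\,\om(\bt,\al_j^\bu)\,\om(\al_i^\bu,\al_j^\bu).
$$
So $[E_i,F_j]=0$ for $i\neq j$. For $i=j$ put $m=(\mu,\al_i^\vee)/\ell_i$. The sign is then $c_i\eps^{(\mu,\al_i^\bu)}=c_i^{m+1}$. By (\ref{ef}) and (\ref{binom}), $[e_i^{(\ell_i)},f_i^{(\ell_i)}]x=c_i^{m-1}mx$. Hence $[E_i,F_i]x=mx$, and the Chevalley relations of $G^\bu$ hold.

We may assume that $X$ is finite dimensional. Let $(a_{ij})$ be the Cartan matrix of $G^\bu$. The operator $(\ad E_i)^{1-a_{ij}}E_j$ is a lowest weight vector of positive weight for the $i$-th copy of $\mathfrak{sl}(2)$ acting on $\End(X^{\mu_0})$. It is therefore zero, and the same argument applies to the $F_i$. So the Serre relations hold as well.

b) Write $\al=\al_i^\bu$, $e=e_i^{(\ell_i)}$ and $f=f_i^{(\ell_i)}$. The intermediate divided powers vanish on $X$, so
$$
e(x\tp y)=ex\tp y+\varsigma_i\eps^{(\bt,\al)}x\tp ey,\qquad
f(x\tp y)=\varsigma_i\eps^{(\gamma,\al)}fx\tp y+x\tp fy .
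$$
Compare coefficients of these four terms. The map intertwines $E_i$ and $F_i$ provided that
\begin{align*}
\om(\al,\bt+\gamma)\om(\bt,\gamma)&=\om(\al,\bt)\om(\bt+\al,\gamma),\\
\om(\al,\bt+\gamma)\om(\bt,\gamma)\eps^{(\bt,\al)}&=\om(\al,\gamma)\om(\bt,\gamma+\al),\\
\om(\bt+\gamma,\al)\om(\bt,\gamma)\eps^{(\gamma,\al)}&=\om(\bt,\al)\om(\bt-\al,\gamma),\\
\om(\bt+\gamma,\al)\om(\bt,\gamma)&=\om(\gamma,\al)\om(\bt,\gamma-\al).
\end{align*}
All four identities follow from bilinearity and (\ref{om}). \qed

\end{document}
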